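# A short proof of the finiteness theorem for quasi-excellent schemes

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**1.1.** We give a new proof of the following theorem of Gabber ([ILO], Introduction, Théorème 1, and exposé XIII).

**Theorem 1.1.1.** *Let $Y$ be a noetherian quasi-excellent scheme, $f:X\to Y$ a morphism of finite type, $n$ an integer invertible on $Y$, and $F$ a constructible sheaf of $\mathbf Z/n\mathbf Z$-modules on $X$. Then all the sheaves $R^qf_*F$ are constructible, and only finitely many are nonzero.*

The dimension of $Y$ may be infinite.

**1.2.** Before Gabber's work, the theorem was known for $f$ proper [SGA 4 XIV 1.1], for excellent $\mathbf Q$-schemes [SGA 4 XIX], and for schemes of finite type over a regular base of dimension $\le 1$ [SGA 4½, Th. finitude].

The only proof of the full statement known to me is that of [ILO]. It combines absolute purity with local uniformization prime to $\ell$. The latter rests on Popescu's theorem (exposé III), the theorems of Epp and Elkik (IV, V), de Jong's equivariant theorem on curves, logarithmic geometry, and functorial resolution in characteristic zero (VI, VIII, IX). A second argument in [ILO, XIII] uses only weak uniformization. It needs oriented cohomological descent (XI, XII), and gives the vanishing only in finite dimension, through the affine Lefschetz theorem (XV).

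Of these tools we keep only absolute purity, whose published proof [Fu] predates the finiteness theorem. We also use de Jong's original theorem on varieties over a field or a trait. Everything else we quote is classical. The proof has three steps.

(A) *Uniformization along a valuation* (§§3, 4). A homomorphism from a quasi-excellent ring to a valuation ring of finite rank, with algebraically closed fraction field, factors through a regular algebra of finite type. We do not ask this algebra to be generically finite, so we may adjoin variables at will. This makes an induction on the rank easy: it uses de Jong's theorem, Hensel's lemma, and one affine blow-up.

(B) *Effacement* (5.2, 6.2). By (A) and purity, one alteration kills all the higher direct images of a constant sheaf under a principal open immersion $j$. It follows that, near a given point, the functor $\bigoplus_qR^qj_*$ is effaceable modulo constructible sheaves.

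(C) *Dimension shifting* (5.3, 6.3). Modulo constructible sheaves, this functor depends only on the generic stalk. Locally, the generic point has finite cohomological dimension, and this forces an effaceable functor to vanish. All degrees are treated at once, so constructibility and boundedness come together. No control of the degrees of the alterations is needed.

**1.3. Earlier work.** The statement in (A) follows from Gabber's weak uniformization theorem (compare [Ly, §7.1]); only its proof is new. We do not recover uniformization prime to $\ell$.

Several ideas are borrowed.

- The induction on the rank and the blow-up of 4.2 are modelled on Novacoski–Spivakovsky [NS].
- De Jong's theorem is applied to subrings of a valuation ring in [AD, §4.2] and [Za, Lemma A.2]. For rigid spaces, formal uniformization is reduced to algebraic uniformization by approximation in [Te] and [Za].
- Adjoining variables to make a conormal module free goes back to Elkik [El].
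- Lemma 3.1.1 is the Cohen–Gabber theorem for domains, and our proof shortens that of Kurano–Shimomoto [KS].
- Proposition 5.3.1 is a crude form of a bound of Gabber. We prove it along the lines of his sketch in [ILO, XVIII].
- Working modulo constructible objects comes from [ILO, XIII]. Towers of alterations, each killing cohomology sheaves, are used for coherent cohomology by Bhatt [Bh].

**1.4. Terminology.** Quasi-excellent rings and schemes are noetherian. An *alteration* is a proper, dominant, generically finite morphism of integral schemes. An element of a regular local ring is a *monomial* if it divides a power of the product of the members of some regular system of parameters. If $V$ is a valuation ring, the *centre* of a homomorphism $A\to V$ is the inverse image of $\mathfrak m_V$.

Sheaves are étale sheaves. We put $\Lambda=\mathbf F_\ell$, where $\ell$ is a prime invertible on the schemes whose cohomology is considered.

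## 2. Preliminaries (reminders)

**2.1. Quasi-excellence** [EGA IV 6.12.4, 7.4.4, 7.4.6, 7.7.2]. This property is preserved by localization and by passage to algebras of finite type. A quasi-excellent ring has open regular locus, and the homomorphism to its completion along any ideal is regular. The normalization of a quasi-excellent domain in a finite extension of its fraction field is finite.

**2.2. De Jong's theorem** [dJ, 4.1, 6.5]. Let $C$ be a field or a complete discrete valuation ring, $B$ a domain flat and of finite type over $C$, and $h\in B$ nonzero. There is an alteration $Z\to\operatorname{Spec}B$ such that $Z$ is regular and $h$ is a monomial in every local ring of $Z$.

**2.3. Absolute purity** [Fu, 2.1.1]. For a closed immersion $i$ of pure codimension $d$ between regular noetherian schemes, the cycle class $\Lambda\to i^!\Lambda(d)[2d]$ is an isomorphism. We use the standard consequence, obtained from the Gysin sequence by induction on $r$:

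*Let $Z$ be regular. Let $t_1,\dots,t_r$ be functions on $Z$ such that those vanishing at any given point are part of a regular system of parameters there. Let $j$ be the inclusion of the open set $t_1\cdots t_r\ne0$. For $q>0$, the sheaf $R^qj_*\Lambda(q)$ is generated by cup products of Kummer classes of the $t_i$.*

**2.4. Étale cohomology** [SGA 4 VII 5.7, IX 2.9, IX 2.14.1, X 4.3, XII 5.1, XIV 1.1]. On a noetherian scheme, the constructible sheaves of $\Lambda$-modules are the noetherian objects. They are stable under subquotients and extensions, and every sheaf is the filtered union of its constructible subsheaves.

Cohomology commutes with filtered colimits of sheaves and with cofiltered limits of affine schemes. On a normal integral scheme, the direct image of $\Lambda$ from a dense open set, or from the generic point, is $\Lambda$.

If $\pi$ is proper, then $R\pi_*$ preserves $D^b_c$ and commutes with base change. If moreover its fibres have dimension $\le c$, then $R^a\pi_*=0$ for $a>2c$.

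**2.5. Valuations.** Let $V$ be a valuation ring with value group $\Gamma$.

Suppose that $V$ dominates a noetherian local domain $A$ and that $\operatorname{Frac}V$ is algebraic over $\operatorname{Frac}A$. Abhyankar's inequality [Ab, Theorem 1] gives
$$\operatorname{rank}V\le\dim_{\mathbf Q}(\Gamma\otimes\mathbf Q)\le\dim A.$$

The strict henselization $V^{sh}$ is a valuation ring with value group $\Gamma$. Suppose that $\ell\in V^\times$ and that $\Gamma\otimes\mathbf Q$ has finite dimension. An $\ell$-Sylow subgroup of the absolute Galois group of $\operatorname{Frac}V^{sh}$ is then $\mathbf Z_\ell^\rho$, with $\rho=\dim_{\mathbf F_\ell}\Gamma/\ell\Gamma$ [EP, §5.3]. Hence
$$\operatorname{cd}_\ell(\operatorname{Frac}V^{sh})\le\dim_{\mathbf Q}(\Gamma\otimes\mathbf Q).$$

## 3. Complete valuation rings of rank one

### 3.1. Separable normalization

**Lemma 3.1.1.** *A complete noetherian local domain $D$ is finite over a subring $R=C[[x_1,\dots,x_d]]$, where $C$ is a field or a complete discrete valuation ring, such that $\operatorname{Frac}D$ is separable over $\operatorname{Frac}R$.*

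*Proof.* If $\operatorname{Frac}D$ has characteristic zero, this is Cohen's structure theorem. Suppose it has characteristic $p>0$. Choose a coefficient field $k$ and parameters $x_1,\dots,x_d$ so that the inseparable degree of $D$ over $R=k[[x]]$ is minimal. Assume this degree is not $1$.

Since $D=k+\mathfrak m_D$, some $\theta\in\mathfrak m_D$ is inseparable. Its minimal polynomial $G$ lies in $R[T^p]$. Being irreducible, $G$ has a coefficient $a\notin R^p$.

We may assume that $\partial a/\partial x_1\neq0$. Indeed, if some partial derivative of $a$ is nonzero, we renumber the variables. Otherwise $a\in k[[x^p]]$, so $a$ has a coefficient $\beta\notin k^p$. Complete $\beta$ to a $p$-basis of $k$, and let $\partial_\beta$ be the derivation dual to $\beta$, acting on $R$ coefficientwise. There is a coefficient field $k'$ of $R$ containing $\beta+x_1$ and the rest of the $p$-basis [Bo, §3, no. 3, th. 1]. The derivation $\partial/\partial x_1-\partial_\beta$ kills $k'$, so it is the derivative with respect to $x_1$ in $R=k'[[x]]$. It does not kill $a$, and we replace $k$ by $k'$.

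Thus $G_1=\partial G/\partial x_1$ is nonzero and of smaller degree than $G$. Hence $G_1(\theta)\ne0$.

Put $S=R[\theta]$. The ring $S/(x_2,\dots,x_d)$ is finite and free over $k[[x_1]]$. Each of its minimal primes therefore contains $\theta+x_1^{pm}$ for at most one $m\geq 1$. So for $m$ large and $y=\theta+x_1^{pm}$, the ring $S$ is finite over the power series ring $R'=k[[y,x_2,\dots,x_d]]$.

Let $\partial$ be an $R'$-derivation of $S$. Like any derivation it is adically continuous, and it kills $\theta=y-x_1^{pm}$. Then
$$0=\partial(G(\theta))=G_1(\theta)\,\partial x_1,$$
so $\partial x_1=0$ and $\partial=0$. Clearing denominators, we see that $\operatorname{Frac}S$ has no nonzero derivation over $\operatorname{Frac}R'$, so this extension is separable.

The inseparable degrees now satisfy $[D:R']_i=[D:S]_i<[D:R]_i$, a contradiction. ∎

### 3.2. Application of de Jong's theorem

**Proposition 3.2.1.** *Let $W$ be a complete valuation ring of rank one with algebraically closed fraction field. Let $P\to W$ be a homomorphism with $P$ noetherian, and let $w\in P$ map to a nonzero element of $\mathfrak m_W$. There is a factorization $P\to E\to W$, with $E$ regular local and $E\to W$ local, such that:*

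(i) *$w$ is a monomial in $E$;*

(ii) *$E$ is $w$-adically complete;*

(iii) *$E/wE$ is essentially of finite type over $P$.*

*Proof.* Let $\mathfrak m$ be the centre of $P\to W$. As $W$ is $\mathfrak m$-adically complete, the homomorphism extends to the completion of $P_{\mathfrak m}$. Its image $D\subset W$ is a complete noetherian local domain dominated by $W$.

Take $R=C[[x]]\subset D$ as in 3.1.1. Choose $\theta\in D$ generating the extension of fraction fields, and let $G\in R[T]$ be its minimal polynomial. Since $G'(\theta)\neq0$, there is a nonzero $h\in R$ which is divisible by $wG'(\theta)$ in $D$.

*Truncation.* Put $R_0=C[x]$ and $\mathfrak a=R_0\cap\mathfrak m_R$, so that $R$ is the $\mathfrak a$-adic completion of $R_0$. Since $W$ has rank one, the following relations hold in $W$ for some $N\ge 1$:
$$\mathfrak a^N\subset(h^3),\qquad G(\theta)\in(h^3),\qquad h\in(G'(\theta)).\tag{$*$}$$
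Choose $h_0\in R_0$ and $G_0\in R_0[T]$ congruent to $h$ and $G$ modulo $\mathfrak a^NR$. Denote by $(*)_0$ the same relations with $h_0,G_0$ in place of $h,G$.

Let $R\to L$ be any local homomorphism of local rings, and $\theta$ any element of $L$. Then $(*)$ and $(*)_0$ are equivalent in $L$. Indeed, $(*)$ gives
$$h_0\in h(1+h^2L),\qquad G_0(\theta)\in G(\theta)+h^3L,\qquad G_0'(\theta)\in G'(\theta)(1+h^2L),$$
which imply $(*)_0$. The converse is symmetric.

*Construction of $E$.* So $(*)_0$ holds in $W$. It therefore holds in some finitely generated $R_0$-subalgebra $B_0\subset W$ containing $\theta$. Apply 2.2 to $(B_0,h_0)$. Since $\operatorname{Frac}W$ is algebraically closed, the valuative criterion lifts $\operatorname{Spec}W\to\operatorname{Spec}B_0$ to the alteration.

Let $E_0$ be the local ring of the alteration at the image of the closed point, and let $E$ be the $h_0$-adic completion of $E_0$. Then $E$ is regular local, $h_0$ is a monomial in $E$, and $E_0\to W$ extends to a local homomorphism $E\to W$.

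We have $\mathfrak a^NE\subset h_0E\subset\mathfrak aE$. So $R_0\to E$ extends to a local homomorphism $R\to E$. By continuity, $R\to E\to W$ is the inclusion.

*The map $D\to E$.* Let $\theta_0\in E$ be the image of $\theta\in B_0$, and put $\delta=G'(\theta_0)$. The relations $(*)_0$, hence $(*)$, hold in $E$ for $\theta_0$, and $hE=h_0E$. In particular $G(\theta_0)=\delta^2a$ with $a\in hE$. Taylor's formula reads
$$G(\theta_0+\delta T)=\delta^2\bigl(a+T+T^2Q(T)\bigr),\qquad Q\in E[T].$$
By Hensel's lemma, the last factor has a root $\varepsilon\in hE$.

The image of $a$ in $W$ is zero, because $G(\theta)=0$ and $G'(\theta)\ne 0$. Thus $\varepsilon(1+\varepsilon Q(\varepsilon))$ maps to zero in $W$, and so does $\varepsilon$. Sending $\theta$ to $\theta_0+\delta\varepsilon$ defines a homomorphism $R[\theta]\to E$ whose composite with $E\to W$ is the inclusion.

This homomorphism is therefore injective. As $E$ is normal, it extends to the finite birational extension $D$ of $R[\theta]$. The composite $D\to E\to W$ is still the inclusion, since $W$ is a domain. This gives the factorization $P\to E\to W$.

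*The three properties.* In $E$, the element $w$ divides $h$, which gives (i). A power of $\mathfrak m_D$ lies in $\mathfrak aD$, so $\mathfrak m_D^iE\subset hE\subset wE\subset \mathfrak m_DE$ for some $i$, which gives (ii).

Finally, $E/wE$ is a quotient of $E_0/h_0E_0$. It is thus essentially of finite type over $C$, hence over $D/\mathfrak m_D^i$. The latter ring is a quotient of $P_{\mathfrak m}$, which gives (iii). ∎

## 4. Uniformization along a valuation

### 4.1. Statement and first reduction

**Theorem 4.1.1.** *Let $A$ be a quasi-excellent ring and $V$ a valuation ring of finite rank with algebraically closed fraction field. Let $A\to V$ be a homomorphism, and let $g\in A$ have nonzero image. There are a factorization $A\to B\to V$, with $B$ regular and of finite type over $A$, and elements $t_1,\dots,t_r$ of the centre of $B\to V$, such that:*

(i) *at every prime of $B$, the $t_i$ lying in that prime are part of a regular system of parameters;*

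(ii) *$g=u\,t_1^{a_1}\cdots t_r^{a_r}$, with $u\in B^\times$ and all $a_i\ge1$.*

**4.1.2.** It suffices to find a factorization, with $B$ of finite type, such that the local ring of $B$ at the centre is regular and $g$ is a monomial in it.

Indeed, (ii) then holds in that local ring, the $t_i$ being part of a regular system of parameters. Regular loci are open by 2.1. So, after inverting an element outside the centre, we may assume the following: (ii) holds in $B$; the ring $B/(t_i)_{i\in I}$ is regular for every $I\subset\{1,\dots,r\}$; and each $t_j$ with $j\notin I$ is a nonzerodivisor on it. These conditions imply (i).

### 4.2. An affine blow-up

**Lemma 4.2.1.** *Let $S$ be a noetherian ring and $\mathfrak q$ a prime of height $e$ such that $E=S/\mathfrak q$ is regular local. Let $s_1,\dots,s_d\in S$ lift a regular system of parameters of $E$. Let $w\in S\setminus\mathfrak q$, $t_1,\dots,t_e\in\mathfrak q$ and $m\ge1$ satisfy*
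$$w^m\mathfrak q\subset(t_1,\dots,t_e)+\mathfrak q^2 .\tag{4.2.a}$$
*Put $J=w^m\mathfrak q+(t_1,\dots,t_e)$, and let $S'$ be the $S$-subalgebra of $S[1/w]$ generated by $J/w^{2m}$.*

*Then $S\to E$ extends to $S'\to E$. The localization $O$ of $S'$ at the inverse image of $\mathfrak m_E$ is regular, with regular system of parameters $s_1,\dots,s_d,\tau_1,\dots,\tau_e$, where $\tau_i=t_i/w^{2m}$. Moreover, $\mathfrak qO\subset wO$.*

*Proof.* The map $S[1/w]\to E[1/w]$ kills $J/w^{2m}$, so it sends $S'$ onto $E$. Since $\mathfrak q/w^m\subset S'$, we have $\mathfrak qS'\subset wS'$.

The kernel $\mathfrak q'$ of $S'\to E$ is generated by $\mathfrak q/w^m$ and the $\tau_i$. Dividing (4.2.a) by $w^{2m}$ gives $\mathfrak q'=(\tau_1,\dots,\tau_e)+\mathfrak q'^2$. By Nakayama's lemma, the $\tau_i$ generate $\mathfrak q'O$. Thus the $d+e$ given elements generate $\mathfrak m_O$.

On the other hand $O_{\mathfrak q'}=S_{\mathfrak q}$ and $O/\mathfrak q'O=E$, so $\dim O\ge e+d$. ∎

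### 4.3. Proof of Theorem 4.1.1

We argue by induction on the rank, using 4.1.2. If $V$ is a field, take for $B$ the image of $A$.

Otherwise, let $\mathfrak p$ be the largest nonmaximal prime of $V$, and choose $\varpi\in\mathfrak m_V\setminus\mathfrak p$. Then $V[1/\varpi]=V_{\mathfrak p}$ has smaller rank, and its maximal ideal is $\mathfrak p=\bigcap_i\varpi^iV$.

Let $W$ be the $\varpi$-adic completion of $V$. It is the completion of the rank one valuation ring $V/\mathfrak p$. Its fraction field is algebraically closed, because that of $V/\mathfrak p$ is. We have $W/\varpi^iW=V/\varpi^iV$ for all $i$.

**4.3.1. Use of the induction hypothesis.** Let $(B_1,t_1,\dots,t_r)$ satisfy the theorem for $A\to V[1/\varpi]$. The $t_i$ map into $\mathfrak p$. Adjoin a variable $w$, and send it to $\varpi$.

Let $P\subset B_1[w^{\pm1}]$ be the $A$-subalgebra generated by $w$, the $t_i$, and the elements $w^Nb$, where $b$ runs through a finite set of generators of $B_1$. For $N$ large, $P$ maps into $V$. We have $P[1/w]=B_1[w^{\pm1}]$, and $g$ divides a power of $wt_1\cdots t_r$ in $P$.

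**4.3.2. Use of the rank one case.** Apply 3.2.1 to $P/(t_1,\dots,t_r)\to W$. This gives $P\to E\to W$, with the $t_i$ mapping to zero in $E$.

By 3.2.1 (iii), we can extend $P\to E$ to a polynomial ring $P'=P[y_1,\dots,y_l]$ so that $P'_{\mathfrak n}\to E/wE$ is surjective. Here $\mathfrak n$ is the inverse image of $\mathfrak m_E$; it contains $w$.

Let $S$ be the $w$-adic completion of $P'_{\mathfrak n}$. By 3.2.1 (ii) we obtain a surjection $S\to E$. Let $\mathfrak q$ be its kernel and $e$ the height of $\mathfrak q$.

**4.3.3. The conormal module.** By quasi-excellence, $P'\to S$ is regular, and hence so is $B_1\to S[1/w]$. Therefore $S[1/w]$ and $S[1/w]/(t_1,\dots,t_r)$ are regular rings, and $t_1,\dots,t_r$ are part of a regular system of parameters of $S_{\mathfrak q}$.

The quotient $E[1/w]$ of $S[1/w]/(t_1,\dots,t_r)$ is a regular domain. Its conormal module
$$\mathcal N=\Bigl(\mathfrak q\big/\bigl(\mathfrak q^2+(t_1,\dots,t_r)\bigr)\Bigr)[1/w]$$
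is thus projective of rank $e-r$. It is the localization of a finite module over the regular local ring $E$, so it has a finite free resolution. Hence $\mathcal N$ is stably free.

Adjoin to $P'$ one more variable $y$, and send it to $0$ in $E$. Modulo $y^2$, the new ring $S$ is $S[y]/(y^2)$ and the new kernel is $(\mathfrak q,y)$. So $\mathcal N$ is replaced by $\mathcal N\oplus E[1/w]$. Repeating this, we may assume that $\mathcal N$ is free.

Choose $t_{r+1},\dots,t_e\in\mathfrak q$ giving a basis of $\mathcal N$. Then (4.2.a) holds for some $m\ge 1$.

**4.3.4. The blow-up.** By 3.2.1 (i), $E$ has a regular system of parameters whose product is nilpotent modulo $w$. Changing its members modulo $w^2$ gives another such system. We may therefore assume that it is the image of elements $s_1,\dots,s_d\in P'_{\mathfrak n}$.

Apply 4.2.1, and keep its notation $J,S',O,\tau_i$. Since $\mathfrak qO\subset wO$, the product $s_1\cdots s_d$ is nilpotent in $O/wO$.

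**4.3.5. Descent to finite type.** Let $I\subset P'$ be the inverse image of $J+w^{2m}S$. Since $S/w^{2m}S=P'_{\mathfrak n}/w^{2m}P'_{\mathfrak n}$, we have $IS=J+w^{2m}S$. Put
$$B=P'[I/w^{2m}]\subset P'[1/w].$$
This is an $A$-algebra of finite type, and $B\otimes_{P'}S=S'$ by flatness.

Let $O_0$ be the localization of $B$ at the inverse image of $\mathfrak m_O$. The map $O_0\to O$ is an isomorphism modulo every power of $w$, because $P'_{\mathfrak n}\to S$ is. The two local rings thus have the same completion.

So $O_0$ is regular, and its elements $s_1,\dots,s_d,\tau_1,\dots,\tau_r$ are part of a regular system of parameters. Since $O_0/wO_0=O/wO$, the element $w$ divides a power of $s_1\cdots s_d$ in $O_0$. As $t_i=w^{2m}\tau_i$, it follows from 4.3.1 that $g$ is a monomial in $O_0$.

**4.3.6. The map to $V$.** Let $\chi$ be the composite $B\to S'\to E\to W$. It sends $I$ into $\varpi^{2m}W$, and $O_0$ is the local ring at its centre.

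Extend $P\to V$ to $\psi:P'\to V$ by choosing $\psi(y_i)\equiv\chi(y_i)$ modulo $\varpi^{2m+1}$. Then $\psi(I)\subset\varpi^{2m}V$, so $\psi$ extends to $B\to V$.

This extension is congruent to $\chi$ modulo $\varpi$ on $P'$ and on $I/w^{2m}$, hence on all of $B$. It therefore has the same centre as $\chi$. We conclude by 4.1.2. ∎

## 5. Passage to the limit over alterations

### 5.1. Models

**5.1.1.** Let $X$ be an integral noetherian scheme with function field $K$, and let $L/K$ be an algebraic extension. An *$L$-model* is an alteration $X'\to X$ together with a $K$-embedding of its function field into $L$. The $L$-models form a cofiltered system.

For a compatible family of points $x'\in X'$, the union of the rings $\mathcal O_{X',x'}$ is a valuation ring of $L$. This is because every element of $L$ defines a morphism from some model to $\mathbf P^1$.

Suppose we are given nonempty constructible subsets $\Sigma(X')\subset X'$, for all models above a fixed one, and that the transition maps respect them. Then there is a compatible family with $x'\in\Sigma(X')$. Indeed, these sets are compact Hausdorff in the constructible topology.

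**5.1.2.** Let $\pi:X'\to X$ be an alteration, $z\in X$, and $c=\dim\mathcal O_{X,z}$. The fibre over $z$ has dimension $\le c$, by the dimension inequality [EGA IV 5.6.5]. The same bound holds for the fibres over a neighbourhood of $z$ [EGA IV 13.1.5].

### 5.2. Killing the higher direct images

Let $X$ be integral and quasi-excellent, and let $g\in\Gamma(X,\mathcal O_X)$ be nonzero. For an $X$-scheme $Z$, let $j_Z:Z_g\to Z$ be the inclusion of the open set $g\ne0$, and put $\mathcal K_Z=Rj_{Z*}\Lambda$.

An $X$-morphism $\pi:Z'\to Z$ gives a base change map $\pi^*\mathcal K_Z\to\mathcal K_{Z'}$, compatibly with composition. We call $\pi$ *killing* if this map is zero on $\mathcal H^q$ for every $q>0$. The property is local on $Z'$. A composite is killing as soon as one of its factors is.

**Proposition 5.2.1.** *There is a killing alteration $X'\to X$ with $X'$ normal.*

*Proof.* For a $\overline K$-model $X'$, let $\Sigma(X')$ be the complement of the largest open subset whose map to $X$ is killing. It suffices to show that some $\Sigma(X')$ is empty, for we can then normalize $X'$.

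If none is empty, 5.1.1 gives a compatible family $x'\in\Sigma(X')$. Its valuation ring $V$ has fraction field $\overline K$, and has finite rank by 2.5. Let $\operatorname{Spec}A\subset X$ be an affine open set containing the point of the family on $X$. Take $A\to B\to V$ and $t_1,\dots,t_r$ as in 4.1.1.

The ring $V$ contains an $\ell$-th root of the image of each $t_i$. For a suitable model, these roots and the image of $B$ lie in $\mathcal O_{X',x'}$. So there are an open neighbourhood $\Omega$ of $x'$ and an $X$-morphism $\Omega\to\operatorname{Spec}B$ under which all the $t_i$ become $\ell$-th powers.

This morphism is killing by 2.3, since the Kummer classes of the $t_i$ vanish on $\Omega_g$. Hence $\Omega\to X$ is killing, which contradicts $x'\in\Sigma(X')$. ∎

### 5.3. Cohomological dimension

**Proposition 5.3.1.** *Let $A$ be a strictly henselian noetherian local domain of dimension $c$, with fraction field $K$. Then $H^q(K,M)=0$ for every sheaf $M$ of $\Lambda$-modules on $\operatorname{Spec}K$ and every $q>3c$.*

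*Proof.* For a $K$-model $X'$ of $\operatorname{Spec}A$, let $M^b_{X'}$ be the $b$-th direct image of $M$ under $\operatorname{Spec}K\to X'$. The Leray spectral sequences
$$E_2^{ab}=H^a(X',M^b_{X'})\ \Longrightarrow\ H^{a+b}(K,M)$$
form a filtered system. By 5.1.2 and proper base change, $E_2^{ab}=0$ for $a>2c$. It remains to show that the colimit of the $E_2^{ab}$ vanishes for $b>c$.

Fix $b>c$. A class in $H^a(X',M^b_{X'})$ comes from a constructible subsheaf $\mathcal G\subset M^b_{X'}$. For a model $X''$ above $X'$, let $\Sigma(X'')$ be the set of points where the image of $\mathcal G|_{X''}\to M^b_{X''}$ has nonzero stalk. This set is constructible. If it is empty, the class dies on $X''$.

Suppose that no $\Sigma(X'')$ is empty. Take a compatible family $x''\in\Sigma(X'')$, with valuation ring $V$. A geometric point over the closed point of $\operatorname{Spec}V$ defines compatible geometric points $\bar x''$. Strict henselization commutes with filtered colimits, so
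$$\operatorname*{colim}_{X''}\,(M^b_{X''})_{\bar x''}=H^b(\operatorname{Frac}V^{sh},M).$$
This group is zero by 2.5. The finite group $\mathcal G_{\bar x'}$ therefore maps to zero at some level $X''$, which contradicts $x''\in\Sigma(X'')$. ∎

## 6. Proof of the finiteness theorem

### 6.1. Reductions

**6.1.1.** By filtering $F$, we may assume that $n=\ell$ is prime. We may assume $Y$ affine. By the spectral sequence of a finite open covering, we may assume that $X$ is separated, and then that it is affine.

Embed $X$ as a closed subscheme of some $\mathbf A^N_Y$, and let $\overline X$ be its schematic closure in $\mathbf P^N_Y$. The theorem holds for the proper morphism $\overline X\to Y$. Locally on $\overline X$, the map $X\to\overline X$ is the inclusion of a principal open set.

Changing notation, it thus suffices to treat
$$j:U=X_g\longrightarrow X,$$
where $X$ is affine and quasi-excellent and $g$ is a function on $X$. For $F\in D^b_c(U,\Lambda)$, put
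$$H(F)=\bigoplus_{q\in\mathbf Z}R^qj_*F .$$
The functor $H$ takes distinguished triangles to exact sequences. Since constructible sheaves are noetherian, the theorem says exactly that *$H(F)$ is constructible*.

**6.1.2.** By noetherian induction, we may assume the result for $Z_g\to Z$ whenever $Z\ne X$ is a closed subscheme. The result for $X$ follows at once if $X$ is not reduced. It also follows if $X$ is a union of two proper closed subsets, since $F$ is then an extension of sheaves supported on them.

So we assume that $X$ is integral, with generic point $\eta=\operatorname{Spec}K$, and that $g\ne0$. The induction hypothesis gives:
$$H(F)\text{ is constructible if }F\in D^b_c(U,\Lambda)\text{ and }F_\eta=0.\tag{6.1.a}$$

**6.1.3.** Fix $z\in X$ and put $c=\dim\mathcal O_{X,z}$. Call a sheaf on $X$ *negligible* if it is constructible on an open neighbourhood of $z$. Negligible sheaves are stable under subquotients and extensions. In particular, a composite of maps with negligible cokernels has negligible cokernel.

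Constructibility is local and $z$ is arbitrary. So it suffices to prove that $H(F)$ is negligible for every constructible sheaf $F$ on $U$.

### 6.2. Effacement

**Lemma 6.2.1.** *Every constructible sheaf $F$ on $U$ embeds in a constructible sheaf $F'$ such that $H(F)\to H(F')$ has negligible image.*

*Proof.* Choose a finite extension of $K$ over which $F_\eta$ becomes isomorphic to a constant sheaf $\Lambda^m$. Let $X_0$ be the normalization of $X$ in it. Since $X_0$ is normal, the isomorphism extends to a map $F|_{(X_0)_g}\to\Lambda^m$ (2.4).

Put $N=2c+1$. By 5.2.1 there is a tower of killing alterations
$$X_N\to\cdots\to X_1\to X_0$$
with all $X_i$ normal. Let $\pi:X_N\to X$ be the projection, and $\pi_U$ its restriction over $U$. The map above, pulled back to $(X_N)_g$, gives by adjunction
$$\alpha:F\to R\pi_{U*}\Lambda^m.$$

*The map $H(\alpha)$ has negligible image.* Let $\mathcal K_i$ be the pullback of $\mathcal K_{X_i}^{\oplus m}$ to $X_N$. By transitivity of base change maps, $Rj_*\alpha$ factors as
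$$Rj_*F\to R\pi_*\mathcal K_0\to R\pi_*\mathcal K_1\to\cdots\to R\pi_*\mathcal K_N=Rj_*R\pi_{U*}\Lambda^m.$$
Put $\mathcal L_i=\tau_{\ge1}\mathcal K_i$. Each map $\mathcal L_i\to\mathcal L_{i+1}$ is zero on all cohomology sheaves.

Let $\Omega$ be a neighbourhood of $z$ over which the fibres of $\pi$ have dimension $\le c$ (5.1.2). Over $\Omega$, the spectral sequence
$$R^a\pi_*\mathcal H^b(\mathcal L_i)\ \Longrightarrow\ R^{a+b}\pi_*\mathcal L_i$$
is concentrated in the columns $0\le a\le2c$. The filtration on its abutment thus satisfies $\mathrm{Fil}^{N}=0$.

The map $\mathcal L_i\to\mathcal L_{i+1}$ induces zero on $E_2$, so it sends $\mathrm{Fil}^a$ into $\mathrm{Fil}^{a+1}$. Therefore $R^q\pi_*\mathcal L_0\to R^q\pi_*\mathcal L_N$ is zero over $\Omega$, *for all $q$ at once*.

As $X_N$ is normal, there is a distinguished triangle $\Lambda^m\to\mathcal K_N\to\mathcal L_N\to$. Over $\Omega$, the image of $H(\alpha)$ is consequently contained in the image of $\bigoplus_qR^q\pi_*\Lambda^m$. This last sheaf is constructible because $\pi$ is proper.

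*Construction of $F'$.* The map $\alpha$ factors through the constructible sheaf $F_1=\pi_{U*}\Lambda^m$. The cone of $F_1\to R\pi_{U*}\Lambda^m$ lies in $D^b_c$ and vanishes at $\eta$. By (6.1.a), the kernel of $H(F_1)\to H(R\pi_{U*}\Lambda^m)$ is constructible. Hence $H(F)\to H(F_1)$ has negligible image.

The map $F\to F_1$ is injective at $\eta$. It is thus injective outside a proper closed subset $i:Z\to U$. Take $F'=F_1\oplus i_*i^*F$. Then $F\to F'$ is injective, and $H(i_*i^*F)$ is constructible by (6.1.a). ∎

### 6.3. End of the proof

Put $F^0=F$ and $\nu=3c+1$. Applying 6.2.1 repeatedly gives exact sequences of constructible sheaves
$$0\to F^i\to(F^i)'\to F^{i+1}\to0\qquad(0\le i<\nu).$$
Let $\delta_i:F^{i+1}[-1]\to F^i$ be the connecting map. The cokernel of $H(\delta_i)$ is the image of $H(F^i)\to H((F^i)')$, so it is negligible. Composing the $\delta_i$, we obtain a map
$$\delta:F^\nu[-\nu]\to F$$
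such that $H(\delta)$ has negligible cokernel.

On a dense open set where $F$ and $F^\nu$ are locally constant, $\delta$ is a cohomology class of degree $\nu$ with coefficients in $\mathcal Hom(F^\nu,F)$. Let $U'$ run through the dense affine open subsets of that set. Let $X'$ run through the affine étale neighbourhoods of a geometric point $\bar z$ over $z$. The limit of the schemes $U'\times_XX'$ is
$$\operatorname{Spec}\bigl(K\otimes_{\mathcal O_{X,z}}\mathcal O^{sh}_{X,\bar z}\bigr).$$

This ring is the product of the fraction fields of the $\mathcal O^{sh}_{X,\bar z}/\mathfrak p$, for $\mathfrak p$ a minimal prime. These quotients are strictly henselian noetherian domains of dimension $\le c$. By 5.3.1 the limit has no cohomology in degree $\nu$. So we can choose $U'$ and $X'$ such that $\delta$ vanishes on $U'\times_XX'$.

Let $u:U'\to U$ be the inclusion, and consider the composite
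$$\gamma:\ u_!u^*F^\nu[-\nu]\longrightarrow F^\nu[-\nu]\xrightarrow{\ \delta\ }F.$$
The first arrow is an isomorphism at $\eta$. By (6.1.a), $H(\gamma)$ still has negligible cokernel.

By adjunction, $\gamma$ vanishes on $U\times_XX'$. Since $Rj_*$ commutes with étale base change, $H(\gamma)$ vanishes on $X'$. It therefore vanishes on the image of $X'$, which is an open neighbourhood of $z$.

On that neighbourhood, $H(F)$ equals the cokernel of $H(\gamma)$. Thus $H(F)$ is negligible, and Theorem 1.1.1 is proved. ∎
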